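\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Invariant measures from level loops]{Invariant probability measures from the level loops of a pseudoholomorphic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Prasad's theorem that the level sets of an $\omega$-finite pseudoholomorphic curve yield invariant probability measures for a framed Hamiltonian flow. The original statement is a dichotomy: either the flow has a periodic orbit or the construction succeeds. We show that the construction always succeeds. The proof combines Fubini's theorem with an isoperimetric inequality for a single loop, and uses no compactness or regularity theory for curves or currents. The same two estimates recover Prasad's criterion for a periodic orbit and his obstructions to unique ergodicity.
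\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is a construction of invariant measures due to Prasad \cite{PrasadI}. Throughout, $M$ is a closed, oriented manifold of dimension $2n+1 \geq 3$.

\begin{defn}
A pair $\eta = (\lambda, \omega)$ of a one-form and a closed two-form on $M$ is a \textbf{framed Hamiltonian structure} if $\lambda \wedge \omega^n > 0$. Its \textbf{Hamiltonian vector field} $X$ is determined by $\lambda(X) = 1$ and $\omega(X, -) = 0$.
\end{defn}

We fix such a structure and write $\phi^s$ for the flow of $X$. Reeb flows, Hamiltonian flows on closed regular energy levels, and non-singular volume-preserving flows in dimension three all arise in this way.

The flow preserves $\lambda \wedge \omega^n$, and one would like to find other invariant measures. Taubes \cite{Taubes} and Ginzburg--Niche \cite{GN} did so for large classes of flows with $\omega$ exact. Prasad showed how to obtain invariant measures from a pseudoholomorphic curve in $\mathbb{R} \times M$, even one of infinite genus and infinite Hofer energy. Our purpose is to prove his theorem by calculus on the level loops of the curve.

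\subsection{Pseudoholomorphic curves in adapted cylinders}

Let $a$ be the $\mathbb{R}$-coordinate on $\mathbb{R} \times M$, and let $\xi = \ker(\lambda) \subset TM$. Forms on $M$ are pulled back to $\mathbb{R} \times M$ without change of notation.

\begin{defn}
A translation-invariant almost-complex structure $J$ on $\mathbb{R} \times M$ is \textbf{$\eta$-adapted} if $J\partial_a = X$ and $J$ restricts to an $\omega$-compatible complex structure on $\xi$.
\end{defn}

We fix such a $J$ and measure lengths by
$$|V|^2 = (da \wedge \lambda + \omega)(V, JV).$$
Then $\partial_a$ and $X$ are unit vectors, orthogonal to each other and to $\xi$. The supremum norm of a one-form $\alpha$ is written $\|\alpha\|$.

\begin{defn} \label{defn:omegaFinite}
Let $(C, j)$ be a Riemann surface, possibly disconnected and possibly with boundary. A smooth map $u: C \to \mathbb{R} \times M$ with $du \circ j = J \circ du$ is an \textbf{$\omega$-finite curve} if:
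\begin{itemize}
\item $u$ is proper and $u(\partial C)$ lies in a compact set;
\item $u(C)$ has finitely many components, and some component of $C$ is non-compact;
\item $E_\omega(u) = \int_C u^*\omega$ is finite.
\end{itemize}
\end{defn}

The curves in \cite{PrasadI} may also carry marked and nodal points. Forgetting these changes neither the map nor the conditions above, so we omit them.

Write $u = (h, v)$ with $h: C \to \mathbb{R}$ and $v: C \to M$. Let $\mathcal{R}$ be the set of regular values of $h$ that lie in $h(C) \setminus h(\partial C)$. For $t \in \mathcal{R}$, the level set $\Gamma_t = h^{-1}(t)$ is a non-empty finite union of circles, which we orient as the boundary of $\{h \leq t\}$. The form $v^*\lambda$ is positive on $\Gamma_t$, as we recall in Section \ref{subsec:loops}.

\begin{defn}
For $t \in \mathcal{R}$, the \textbf{$\lambda$-energy} $L(t)$ and the \textbf{level measure} $\sigma_t$ are
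$$L(t) = \int_{\Gamma_t} v^*\lambda, \qquad \sigma_t(f) = \frac{1}{L(t)} \int_{\Gamma_t} v^*(f\lambda) \quad \text{for } f \in C^0(M).$$
\end{defn}

Thus $\sigma_t$ is the Radon probability measure that \cite[Section 2.2]{PrasadI} attaches to $u(C) \cap (\{t\} \times M)$.

\subsection{Statement of main theorems}

\begin{thm} \label{thm:main}
Let $u = (h, v)$ be an $\omega$-finite curve and let $\{t_k\}$ be an unbounded sequence in $h(C)$. After passing to a subsequence, there are real numbers $\delta_k \to 0$ with $t_k + \delta_k \in \mathcal{R}$ such that the measures $\sigma_{t_k + \delta_k}$ converge weakly to an $X$-invariant probability measure $\sigma$.
\end{thm}

The main theorem of \cite{PrasadI}, Theorem 1.4 there, says that either this conclusion holds or $X$ has a periodic orbit. Theorem \ref{thm:main} removes the alternative.

The periodic orbit in Prasad's statement comes from the following result, which is \cite[Proposition 2.1]{PrasadI}. We do not need it for Theorem \ref{thm:main}. It is needed in the applications, so we give it an elementary proof as well.

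\begin{prop} \label{prop:orbit}
If the $\lambda$-energy of an $\omega$-finite curve is bounded along an unbounded sequence in $\mathcal{R}$, then $X$ has a periodic orbit.
\end{prop}

The properties of $\sigma$ established in \cite[Theorems 1.5, 1.6 and 1.8]{PrasadI} then follow.

\begin{cor} \label{cor:applications}
Assume that $X$ has no periodic orbit, and let $\sigma$ be a measure constructed in the proof of Theorem \ref{thm:main}.
\begin{enumerate}
\item The $X$-invariant current $\alpha \mapsto \sigma(\alpha(X))$ is closed and null-homologous.
\item If $\omega^n$ is not exact, or if $\omega = d\nu$ with $\int_M \nu \wedge \omega^n \neq 0$, then $\sigma$ is not a multiple of $\lambda \wedge \omega^n$.
\item If $\omega = d\nu$ with $\nu \wedge \omega^n \geq 0$, then $\sigma$ is supported in $\{\nu(X) = 0\}$.
\end{enumerate}
\end{cor}

A periodic orbit also carries an invariant measure other than the volume. Hence, under either hypothesis of (2), the existence of an $\omega$-finite curve rules out unique ergodicity. Such curves are constructed for many energy levels in \cite{PrasadII}.

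\subsection{Background and comparison with earlier work}

Hofer \cite{Hofer} discovered that finite energy curves in the symplectization of a contact manifold detect periodic orbits. Fish and Hofer \cite{FH} extended this to framed Hamiltonian manifolds, where $L$ may be unbounded and the curves detect closed invariant sets.

The only earlier proof of Prasad's theorem that we know is the one in \cite{PrasadI}, which has two cases. When $L(t_k) \to \infty$, invariance is deduced from a weak-type estimate for the tangent planes of the curve \cite[Lemma 4.27]{FH}. When $L(t_k)$ is bounded, a periodic orbit is extracted from a limit of $J$-holomorphic currents. This second case uses the Fish--Hofer area bound, the monotonicity formula, Federer--Fleming compactness, and the regularity theorem of De Lellis--Spadaro--Spolaor; see \cite[Appendix B]{PrasadI}.

Our proof has one case and uses none of these five results. We measure the failure of $v(\Gamma_t)$ to be a union of orbits by a squared $L^2$ norm $e(t)$, and prove
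$$\int_{\mathcal{R}} e(t)\,dt \leq E_\omega(u), \qquad L(t) + e(t) \geq \frac{1}{K}, \qquad |\sigma_t(df(X))| \leq \|df\| \sqrt{\frac{e(t)}{L(t)}}$$
for a constant $K > 0$. The third inequality shows that invariance does not require $L \to \infty$. A positive lower bound on $L$ at levels where $e \to 0$ is enough. The first inequality provides such levels, and the second provides the lower bound.

The ingredients have familiar sources. The level measures, the perturbation of the levels, the use of exact forms to test invariance, and the argument for Corollary \ref{cor:applications} are from \cite{PrasadI}. The correspondence between invariant measures and closed currents goes back to Schwartzman \cite{Schwartzman} and Sullivan \cite{Sullivan}. The first inequality is a strong-type counterpart of \cite[Lemma 4.27]{FH}, modelled on the energy identity for Floer cylinders \cite{Floer}. Loops on low-energy Floer cylinders are likewise treated as approximate orbits in \cite{CGG}. The second inequality comes from the classical bound on the action of a loop by the square of its length; compare \cite[Section 4.4]{MS}. Our contribution is the observation that this bound, applied to one level loop, makes the two-dimensional compactness argument unnecessary.

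\subsection{Roadmap}

Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:further} proves Proposition \ref{prop:orbit} and Corollary \ref{cor:applications}.

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

\subsection{Level loops are approximate orbits} \label{subsec:loops}

Adaptedness gives $\lambda = -da \circ J$ and $\omega(V, JV) \geq 0$ for all $V$. By the Cauchy--Riemann equation, $v^*\lambda = -dh \circ j$ and $u^*\omega \geq 0$. In particular, $(dh, v^*\lambda)$ is a positively oriented coframe on the open set $U = \{dh \neq 0\} \setminus \partial C$, and $v^*\lambda$ is positive on each $\Gamma_t$.

Let $Y$ be the vector field on $U$ with $dh(Y) = 0$ and $v^*\lambda(Y) = 1$. Then
$$du(Y) = X + W \qquad \text{with } W \in \xi.$$
For $t \in \mathcal{R}$, set
$$e(t) = \int_{\Gamma_t} |W|^2\, v^*\lambda.$$

Each circle of $\Gamma_t$ is a closed orbit of $Y$. Composing this orbit with $v$ gives a loop $\gamma: \mathbb{R}/T\mathbb{Z} \to M$ with $\dot\gamma = X + W$. We call $\gamma$ a \textbf{level loop} at height $t$. By construction,
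\begin{equation} \label{eq:loop}
0 < T = \int_\gamma \lambda \leq L(t), \qquad \int_0^T |W|^2\,ds \leq e(t).
\end{equation}

\begin{lem} \label{lem:energy}
We have $\int_{\mathcal{R}} e(t)\,dt \leq E_\omega(u)$.
\end{lem}

\begin{proof}
The Cauchy--Riemann equation gives $du(-jY) = \partial_a - JW$. On the frame $(-jY, Y)$, the form $dh \wedge v^*\lambda$ therefore takes the value $1$, and $u^*\omega$ takes the value $\omega(-JW, W) = |W|^2$. Thus $u^*\omega = |W|^2\, dh \wedge v^*\lambda$ on $U$. Fubini's theorem for the submersion $h|_U$ yields
\[
E_\omega(u) \geq \int_U u^*\omega = \int_{\mathbb{R}} \Big( \int_{U \cap h^{-1}(t)} |W|^2\, v^*\lambda \Big) dt \geq \int_{\mathcal{R}} e(t)\,dt. \qedhere
\]
\end{proof}

\subsection{Approximate orbits cannot be short}

Using a partition of unity, write $\lambda$ as a finite sum $\sum_i p_i\,dq_i$ with $p_i, q_i \in C^\infty(M)$. Put $K = \sum_i \|dp_i\|\,\|dq_i\|$.

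\begin{lem} \label{lem:isoperimetric}
The period $T$ of any level loop at height $t \in \mathcal{R}$ satisfies $K(T + e(t)) \geq 1$. In particular, $L(t) + e(t) \geq 1/K$.
\end{lem}

\begin{proof}
Let $\gamma$ be the loop and $\ell$ its length. Along $\gamma$ we have $|p_i - p_i(\gamma(0))| \leq \|dp_i\|\,\ell$. Since $\int_\gamma dq_i = 0$, it follows that
$$T = \int_\gamma \lambda = \sum_i \int_\gamma \big(p_i - p_i(\gamma(0))\big)\,dq_i \leq K\ell^2.$$
On the other hand, $|\dot\gamma|^2 = 1 + |W|^2$, so the Cauchy--Schwarz inequality and (\ref{eq:loop}) give $\ell^2 \leq T(T + e(t))$. Combine the two inequalities and divide by $T$.
\end{proof}

\subsection{The level measures converge to an invariant measure} \label{subsec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pass to a subsequence with $|t_k| \to \infty$. By Definition \ref{defn:omegaFinite}, $h(C)$ is a finite union of intervals and $h(\partial C)$ is bounded. For large $k$, the interval $[t_k, t_k + 1]$ is therefore contained in $h(C) \setminus h(\partial C)$. By Sard's theorem, almost all of its points lie in $\mathcal{R}$.

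Lemma \ref{lem:energy} shows that $m_k = \int_{t_k}^{t_k+1} e(t)\,dt$ tends to zero. Put $r_k = \sqrt{m_k} + 1/k$. For large $k$, the mean of $e$ over $[t_k, t_k + r_k]$ is at most $m_k/r_k < r_k$. We can thus choose $\delta_k \in [0, r_k]$ such that $s_k = t_k + \delta_k$ lies in $\mathcal{R}$ and $e(s_k) < r_k$. Then $\delta_k \to 0$ and $e(s_k) \to 0$. By Lemma \ref{lem:isoperimetric}, $L(s_k) \geq 1/(2K)$ for large $k$, so
\begin{equation} \label{eq:ratio}
e(s_k)/L(s_k) \to 0.
\end{equation}
Since $M$ is compact, a subsequence of $\sigma_{s_k}$ converges weakly to a probability measure $\sigma$.

For any one-form $\alpha$ on $M$, we have $v^*\alpha = (\alpha(X) + \alpha(W))\,v^*\lambda$ on $\Gamma_t$. The Cauchy--Schwarz inequality gives
\begin{equation} \label{eq:almost}
\Big| \sigma_t(\alpha(X)) - \frac{1}{L(t)} \int_{\Gamma_t} v^*\alpha \Big| \leq \frac{\|\alpha\|}{L(t)} \int_{\Gamma_t} |W|\, v^*\lambda \leq \|\alpha\| \sqrt{\frac{e(t)}{L(t)}}.
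\end{equation}
Take $t = s_k$ and $\alpha = df$ with $f \in C^\infty(M)$. The integral of $v^*df$ over $\Gamma_{s_k}$ vanishes, so (\ref{eq:ratio}) implies $\sigma(df(X)) = 0$. Applying this to $f \circ \phi^s$ gives
$$\frac{d}{ds}\,\sigma(f \circ \phi^s) = \sigma\big(d(f \circ \phi^s)(X)\big) = 0.$$
Hence $\sigma$ is invariant under the flow.
\end{proof}

\begin{rem}
Lemma \ref{lem:isoperimetric} and the estimate (\ref{eq:almost}) apply to each level loop separately. The theorem therefore remains true if the loops at height $s_k$ are counted with arbitrary non-negative weights, not all zero. For instance, one may keep a single loop at each height.
\end{rem}

\section{Proofs of Proposition \ref{prop:orbit} and Corollary \ref{cor:applications}} \label{sec:further}

\subsection{Proof of Proposition \ref{prop:orbit}}

Let $\{t_k\}$ be an unbounded sequence in $\mathcal{R}$ with $L(t_k) \leq \Lambda$. Pass to a subsequence and choose $s_k = t_k + \delta_k$ as in Section \ref{subsec:conclusion}.

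We first show that $L(s_k)$ is bounded. This is a simple case of the area bound \cite[Theorem 3]{FH}, and we prove it directly. From $d\lambda = \sum_i dp_i \wedge dq_i$ we obtain $|d\lambda(V, JV)| \leq 2K|V|^2$, and hence
$$v^*d\lambda \leq 2K(dh \wedge v^*\lambda + u^*\omega).$$
Let $B_k$ be the supremum of $L$ on $\mathcal{R} \cap [t_k, s_k]$, and let $C_k = h^{-1}([t_k, s_k])$. Stokes' theorem on the surfaces $h^{-1}([t_k, t]) \subseteq C_k$ gives
$$B_k \leq \Lambda + 2K \int_{C_k} dh \wedge v^*\lambda + 2KE_\omega(u).$$
In particular, $B_k$ is finite, because $C_k$ is compact. The form $dh \wedge v^*\lambda$ vanishes on $C_k \setminus U$. By the theorems of Fubini and Sard, its integral over $C_k$ equals $\int_{t_k}^{s_k} L(t)\,dt \leq \delta_k B_k$. Once $\delta_k \leq 1/(4K)$, we conclude that
$$L(s_k) \leq B_k \leq \Lambda' := 2\Lambda + 4KE_\omega(u).$$

Now choose any level loop $\gamma_k$ at height $s_k$. By (\ref{eq:loop}) and Lemma \ref{lem:isoperimetric}, its period $T_k$ lies in $[1/(2K), \Lambda']$ for large $k$. The path
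$$s \mapsto \phi^{-s}(\gamma_k(s)), \qquad 0 \leq s \leq T_k,$$
joins $x_k = \gamma_k(0)$ to $\phi^{-T_k}(x_k)$. Its velocity is $d\phi^{-s}(W)$, so its length is at most
$$\sqrt{\Lambda'\, e(s_k)}\, \sup_{0 \leq s \leq \Lambda'} \|d\phi^{-s}\|,$$
which tends to zero. Along a subsequence, $x_k \to x$ and $T_k \to T > 0$. Then $\phi^{-T}(x) = x$, so $x$ lies on a periodic orbit. \qed

\subsection{Proof of Corollary \ref{cor:applications}}

Let $\sigma = \lim_k \sigma_{s_k}$ be as in Section \ref{subsec:conclusion}. Since $X$ has no periodic orbit, Proposition \ref{prop:orbit} gives $L(s_k) \to \infty$. After passing to a subsequence, all the $s_k$ lie in one half-line disjoint from $h(\partial C)$.

Let $\nu$ be a one-form with $d\nu = 0$ or $d\nu = \omega$. By Stokes' theorem,
$$\Big| \int_{\Gamma_{s_k}} v^*\nu - \int_{\Gamma_{s_1}} v^*\nu \Big| \leq E_\omega(u).$$
Thus $L(s_k)^{-1} \int_{\Gamma_{s_k}} v^*\nu \to 0$, and (\ref{eq:ratio}) and (\ref{eq:almost}) give
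\begin{equation} \label{eq:vanishing}
\sigma(\nu(X)) = 0.
\end{equation}
For closed $\nu$, this is assertion (1).

The other two assertions use the identity $\nu \wedge \omega^n = \nu(X)\,\lambda \wedge \omega^n$. Under either hypothesis of (2), there is a form $\nu$ as above with $\int_M \nu \wedge \omega^n \neq 0$; when $\omega^n$ is not exact, Poincar\'e duality supplies a closed one. The function $\nu(X)$ then has non-zero integral against $\lambda \wedge \omega^n$ and zero integral against $\sigma$, which proves (2). In case (3), the continuous function $\nu(X)$ is non-negative, so (\ref{eq:vanishing}) forces it to vanish on the support of $\sigma$. \qed

\end{document}
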